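\documentclass[12pt,a4paper]{article}
\usepackage{amssymb, amsfonts, amsthm, amsmath, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\usepackage[hidelinks]{hyperref}

\newcommand{\G}{\mathcal{G}}

\title{A short proof of infinite triple collisions\\on the four-dimensional random walk trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Croydon, Shiraishi and Watanabe showed that three independent random walks on the trace of a four-dimensional simple random walk meet simultaneously infinitely often. We give a short proof, which also recovers their lower bound on the number of collisions. The only quantitative facts about the trace that we quote are two classical estimates of Lawler on cut times.
\end{abstract}

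\tableofcontents

\section{Introduction}

Recurrence of a graph does not force two independent random walks on it to meet infinitely often \cite{KP}, although it does so under the additional hypotheses of \cite{BPS} or \cite{HP}. For three walks, the line $\mathbb{Z}$ is already a borderline case, and small changes to the graph can alter the answer. This has been explored for combs in \cite{CC,CDA,DNNS}. The trace of a four-dimensional random walk resembles a half-line up to logarithmic corrections \cite{CS,Shi}, and Croydon, Shiraishi and Watanabe \cite{CSW} recently proved that three walks on it collide infinitely often. The purpose of this article is to give a simpler proof of their theorem.

To state the result, let $S=(S_j)_{j\geq0}$ be a simple random walk on $\mathbb{Z}^4$ from the origin, with law $P$ and expectation $E$. Its trace is the graph $\G$ with vertices $S_j$ and edges $\{S_j,S_{j+1}\}$, $j\geq 0$. Given $S$, let $X^1,X^2,X^3$ be independent discrete-time simple random walks on $\G$. When all three start at $x$, their joint law and expectation are $P^\G_{x,x,x}$ and $E^\G_{x,x,x}$. The number of triple collisions before time $t$ is
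\[H_t:=\left|\left\{0\leq n<t:\:X^1_n=X^2_n=X^3_n\right\}\right|,\]
and $\G$ has the infinite triple collision property if $P^\G_{0,0,0}(H_t\to\infty)=1$. We prove \cite[Theorem 1.1]{CSW}, together with the rate given in \cite[Remark 1.2]{CSW}.

\begin{theorem}\label{main}
For $P$-almost every $S$, the graph $\G$ has the infinite triple collision property. More precisely, there is a deterministic $c>0$ such that, for $P$-almost every $S$,
\[P^\G_{0,0,0}\left(\limsup_{t\to\infty}\frac{H_t}{(\log t)^{1/2}}\geq c\right)=1.\]
\end{theorem}

\begin{remark}
The article \cite{CSW} also derives a scaling limit for the collision time of two continuous-time walks. That is a separate result, and we do not revisit it.
\end{remark}

The proof in \cite{CSW} produces collisions along a sparse sequence of scales, conditionally on the earlier behaviour of both the graph and the walks. It relies on the sharp resistance asymptotics of \cite{SW}, and on resistance tail bounds that survive a union bound over scales. It also involves pointwise lower bounds for a killed heat kernel, a coupling with walks on finite graphs, and two nested second moment arguments. We use none of these. Instead, we fix the graph and apply the second moment method once. Three observations make this possible.
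\begin{itemize}
\item The trace of $S$ after time $i$ is a subgraph of $\G$ distributed as a translate of $\G$. By Rayleigh monotonicity and the ergodic theorem, an almost-sure volume bound at the origin therefore yields a set of vertices of positive density that are good at all scales at once.
\item By Jensen's inequality, the expected number of collisions at a vertex is bounded below in terms of the expected time that one walk spends there. So a Green function estimate suffices, and parity plays no role.
\item Both moments are governed by the same sum of normalised mean resistances, whose precise order is irrelevant. The lower bound is needed only at a proportion of the scales in this sum, so resistance lower bounds are needed only in probability, with no rate.
\end{itemize}

Several ingredients come from earlier work. Counting only those collisions on $\G$ that occur where resistance balls are large is an idea of \cite{CSW}. The general scheme of a good set from the ergodic theorem, a second moment bound and a zero-one law was used by Barlow, Peres and Sousi for two walks on a planar percolation cluster (see Section 4 of the arXiv version of \cite{BPS}). Our resistance estimate is a weak form of results in \cite{CS,Shi}. We prove it directly, by the decomposition into blocks used in \cite[Section 7.7]{Lawb} and \cite{Shi}.

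Section \ref{volsec} contains everything we need about the geometry of $\G$. Section \ref{hksec} turns this into two estimates for a single walk, and Section \ref{collsec} proves Theorem \ref{main}. The letters $c$ and $C$ stand for positive, finite, deterministic constants, which need not be the same at each appearance.

\section{Volume and resistance bounds}\label{volsec}

After recalling the facts that we quote, we estimate resistances from the origin and then construct the good set.

\subsection{Notation and preliminary results}

Write $S[a,b]:=\{S_j:a\leq j\leq b\}$, and define $S[a,\infty)$ similarly. An integer $n\geq0$ is a cut time if $S[0,n]\cap S[n+1,\infty)=\emptyset$. We use the following estimates of Lawler:
\begin{align}
P(n\text{ is a cut time})&\geq c\,(\log (n+2))^{-1/2},&&n\geq0,\label{cut1}\\
P\left([n,n+n(\log n)^{-6}]\text{ contains no cut time}\right)&\leq C\,\frac{\log\log n}{\log n},&&n\geq3.\label{cut2}
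\end{align}
They come from \cite[Theorem 5.2]{Law92} and \cite[Lemma 7.7.4]{Lawb}, respectively. For these formulations, see \cite[Sections 2.3 and 2.1]{CS}.

Let $R$ denote effective resistance in $\G$, with unit resistance on each edge, and set $R(x,F)=0$ if $x\in F$. For $a\leq b$, let $R_{a,b}$ be the effective resistance between $S_a$ and $S_b$ in the subgraph traced by $S$ during $[a,b]$. Rayleigh monotonicity and the triangle inequality give
\begin{equation}\label{sub}
R(S_a,S_b)\leq R_{a,b}\leq b-a,\qquad R_{a,b}\leq R_{a,u}+R_{u,b}\qquad(a\leq u\leq b).
\end{equation}
If $u$ is a cut time, then the subgraphs traced before and after time $u$ share only the vertex $S_u$, and so
\begin{equation}\label{series}
R(0,S[u,\infty))=R_{0,u},\qquad R_{0,v}=R_{0,u}+R_{u,v}\qquad(v\geq u).
\end{equation}

We work with the scales
\[N_k:=k^22^k,\qquad \psi_k:=2^{-k}E(R_{0,2^k}),\qquad r_k:=N_k\psi_k\qquad(k\geq1),\]
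and put $N_0:=0$. Each cut time $u<2^k$ supplies a different edge $\{S_u,S_{u+1}\}$ whose removal separates $0$ from $S_{2^k}$. Hence $R_{0,2^k}$ is at least the number of such times, and \eqref{cut1} and \eqref{sub} give
\begin{equation}\label{psi}
ck^{-1/2}\leq\psi_k\leq1.
\end{equation}
Nothing more about the size of $\psi_k$ will be needed.

\subsection{Effective resistance bounds}

Set $\rho_k:=R(0,S[7N_k,\infty))$. (The factor $7$ is chosen for use in Proposition \ref{lower}.)

\begin{proposition}\label{res}
(a) $P$-almost surely, $\max_{j\leq N_k}R_{0,j}\leq 2r_k$ for all large $k$.\\
(b) As $k\to\infty$, $\rho_k/r_k\to7$ in probability.
\end{proposition}

\begin{proof}
Divide time into the blocks $[(i-1)2^k,i2^k]$, $i\geq1$. For $m\in\{1,7\}$, let $Y_k(m)$ be the sum of $R_{a,b}$ over the $mk^2$ blocks $[a,b]$ that make up $[0,mN_k]$. The summands are independent, identically distributed and lie in $[0,2^k]$. Thus $Y_k(m)$ has mean $mr_k$ and variance at most $2^kmr_k$. By \eqref{psi}, $2^k/r_k\leq Ck^{-3/2}$, which is summable. Chebyshev's inequality and the Borel--Cantelli lemma therefore give
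\begin{equation}\label{lln}
Y_k(m)/r_k\to m\qquad\text{almost surely}.
\end{equation}
By \eqref{sub}, $R_{0,j}\leq Y_k(1)+2^k$ for all $j\leq N_k$, and (a) follows.

For (b), let $k$ be large and put $w:=2^k/k$. Call a block $[a,b]\subseteq[0,7N_k]$ sealed if there are cut times $u\in[a,a+w]$ and $v\in[b-w,b]$. If $n$ is the integer part of the midpoint of either interval, then $ck\leq\log n\leq Ck$ and $n(\log n)^{-6}\leq C2^kk^{-4}\leq w/2$. So, by \eqref{cut2}, each block fails to be sealed with probability at most $C(\log k)/k$.

Choose such a pair $(u,v)$ in every sealed block. Applying \eqref{series} at the chosen cut times in increasing order shows that $\rho_k$ is at least the sum of the corresponding $R_{u,v}$. Moreover, \eqref{sub} gives $R_{u,v}\geq R_{a,b}-2w$ and $\rho_k\leq R_{0,7N_k}\leq Y_k(7)$. Consequently,
\[0\leq Y_k(7)-\rho_k\leq 14k^2w+2^k\,|\{\text{blocks in $[0,7N_k]$ that are not sealed}\}|.\]
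The right-hand side has mean at most $CN_k(\log k)/k$, which is $o(r_k)$ by \eqref{psi}. Together with \eqref{lln}, this proves (b).
\end{proof}

The set $S[7N_k,\infty)$ contains all but finitely many vertices of $\G$, so $\rho_k$ is a lower bound for the resistance from $0$ to infinity. Since $r_k\to\infty$, part (b) shows that $\G$ is almost surely recurrent.

\subsection{Volume lower bound on a good set}

We next use stationarity to pass from the origin to a positive proportion of the vertices.

\begin{proposition}\label{good}
There are deterministic constants $\gamma,L\in(0,\infty)$, and pairwise disjoint sets $A_k\subseteq S[0,N_k]$, $k\geq1$, determined by $S$, with the following properties.\\
(a) $P$-almost surely, $|A_k|\geq\gamma N_k$ for all large $k$.\\
(b) For every $x\in A:=\bigcup_{l\geq1}A_l$ and every $k\geq1$,
\[\left|\left\{y:\:R(x,y)\leq Lr_k\right\}\right|\geq N_k/L.\]
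\end{proposition}

\begin{proof}
Call $i$ a last-visit time if $S_i\notin S[i+1,\infty)$. Distinct last-visit times correspond to distinct vertices. By transience and the ergodic theorem for the increments of $S$, these times have positive density, so $\liminf_n|S[0,n]|/n>0$ almost surely. (This is the classical Kesten--Spitzer--Whitman argument.)

Call $i$ good if it is a last-visit time and
\[|S[i,i+N_k]|\geq N_k/L\quad\text{and}\quad\max_{0\leq j\leq N_k}R_{i,i+j}\leq Lr_k\qquad\text{for all }k\geq1.\]
By the previous paragraph and Proposition \ref{res}(a), these inequalities almost surely hold at $i=0$ for some finite random $L$. We can therefore fix a deterministic $L$ such that $q:=P(0\text{ is good})>0$. The event that $i$ is good is the shift by $i$ increments of the event that $0$ is good. By the ergodic theorem again, the good times almost surely have density $q$.

Let $A_k:=\{S_i:\:i\text{ is good},\ N_{k-1}<i\leq N_k\}$. These sets are disjoint. Since $N_{k-1}/N_k\to1/2$, we have $|A_k|/N_k\to q/2$, which gives (a) with $\gamma=q/3$. If $x=S_i$ with $i$ good, then the ball in (b) contains $S[i,i+N_k]$, by \eqref{sub}.
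\end{proof}

Propositions \ref{res} and \ref{good} show that the events
\begin{equation}\label{ek}
\mathcal{E}_k:=\left\{\max_{j\leq N_k}R_{0,j}\leq2r_k,\quad 6r_k\leq\rho_k\leq8r_k,\quad |A_k|\geq\gamma N_k\right\}
\end{equation}
satisfy $P(\mathcal{E}_k)\to1$.

\section{Heat kernel bounds}\label{hksec}

In this section, we fix a realisation of $S$ for which $\G$ is recurrent. Let $X$ be a simple random walk on $\G$, with law $P^\G_x$ and expectation $E^\G_x$ when started at $x$. Its heat kernel and truncated Green function are the symmetric functions
\[p_n(x,y):=\frac{P^\G_x(X_n=y)}{\deg(y)},\qquad g_t(x,y):=\sum_{n=0}^{t-1}p_n(x,y),\]
where $1\leq\deg(y)\leq8$. For a non-empty set of vertices $F$, let $\tau_F:=\inf\{n\geq0:X_n\in F\}$ and $g^F(x,y):=\sum_{n\geq0}P^\G_x(X_n=y,\,n<\tau_F)/\deg(y)$. We recall the standard relations
\begin{equation}\label{green}
g^F(x,y)=g^F(y,x)\leq g^F(x,x)=R(x,F),
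\end{equation}
valid on any connected recurrent graph (see \cite[Chapters 2 and 9]{LP}). Both of our bounds follow from the next lemma, which is also standard.

\begin{lemma}\label{greenlem}
(a) For all vertices $x,y$ and all $t\geq1$, $g_t(x,x)\leq R(x,y)+g_t(x,y)$.\\
(b) If $F$ has finite complement $B$, and $t\geq16|B|R(x,F)$, then $g_t(x,x)\geq R(x,F)/2$.
\end{lemma}

\begin{proof}
Split the visits to $x$ into those before and those after the first visit to $y$. The strong Markov property gives $g_t(x,x)\leq g^{\{y\}}(x,x)+g_t(y,x)$, which is (a).

For (b), \eqref{green} gives $E^\G_x(\tau_F)=\sum_{y\in B}g^F(x,y)\deg(y)\leq8|B|R(x,F)$. Hence $P^\G_x(\tau_F>t)\leq1/2$. By the Markov property at time $t$ and \eqref{green},
\[R(x,F)=g^F(x,x)\leq g_t(x,x)+P^\G_x(\tau_F>t)\max_{y}g^F(y,x)\leq g_t(x,x)+\tfrac12R(x,F).\qedhere\]
\end{proof}

The time associated with scale $k$ is
\[t_k:=\lceil1000N_kr_k\rceil,\qquad\text{so that}\qquad N_kr_k\leq t_k\leq CN_k^2\psi_k.\]
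The upper bound is a version of the familiar estimate of the heat kernel by the volume of resistance balls (cf.\ \cite[Proposition 3.2]{BCK}).

\begin{proposition}\label{upper}
If $x,y\in A$, $k\geq1$ and $n\geq t_k$, then $p_n(x,y)\leq4L/N_k$.
\end{proposition}

\begin{proof}
Let $x\in A$. Since $\sum_zg_t(x,z)\leq t$, the ball in Proposition \ref{good}(b) contains a vertex $z$ with $g_t(x,z)\leq Lt/N_k$. Lemma \ref{greenlem}(a) then gives $g_t(x,x)\leq Lr_k+Lt/N_k$ for every $t$. By reversibility, $p_{2m}(x,x)$ is non-increasing in $m$. So, whenever $m+1\geq t_k/2$,
\[p_{2m}(x,x)\leq\frac{g_{2m+1}(x,x)}{m+1}\leq\frac{Lr_k}{m+1}+\frac{2L}{N_k}\leq\frac{4L}{N_k}.\]
The same holds at $y$, and $p_n(x,y)^2\leq p_{2\lfloor n/2\rfloor}(x,x)\,p_{2\lceil n/2\rceil}(y,y)$ by Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{lower}
On $\mathcal{E}_k$, we have $g_{t_k}(0,y)\geq r_k$ for all $y\in S[0,N_k]$.
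\end{proposition}

\begin{proof}
The complement of $F=S[7N_k,\infty)$ has at most $7N_k$ vertices, and $16\cdot7N_k\cdot8r_k\leq t_k$. Lemma \ref{greenlem}(b) thus gives $g_{t_k}(0,0)\geq\rho_k/2\geq3r_k$. Since $R(0,y)\leq2r_k$, the claim follows from Lemma \ref{greenlem}(a).
\end{proof}

\section{Collisions of three independent random walks}\label{collsec}

We now count the collisions that take place in the good set. For $K\geq1$, define
\[T_K:=\max_{k\leq K}t_k,\qquad M_K:=\sum_{k=1}^K\psi_k,\qquad Z_K:=\sum_{n<T_K}\mathbf{1}_{\{X^1_n=X^2_n=X^3_n\in A\}}.\]
By \eqref{psi}, we have $T_K\to\infty$ and
\begin{equation}\label{mk}
M_K\geq cK^{1/2}\geq c(\log T_K)^{1/2}.
\end{equation}
Theorem \ref{main} will follow from a moment estimate and a zero-one law.

\begin{lemma}\label{moments}
If $\G$ is recurrent, then, for every $K\geq1$,
\[E^\G_{0,0,0}(Z_K)\geq c\sum_{k=1}^K\psi_k\mathbf{1}_{\mathcal{E}_k},\qquad E^\G_{0,0,0}(Z_K^2)\leq CM_K\,E^\G_{0,0,0}(Z_K).\]
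\end{lemma}

\begin{proof}
Suppose that $k\leq K$, that $\mathcal{E}_k$ holds, and that $y\in A_k$. By Jensen's inequality and Proposition \ref{lower}, the expected number of triple collisions at $y$ before time $t_k$ is
\[\sum_{n<t_k}P^\G_0(X_n=y)^3\geq\frac{g_{t_k}(0,y)^3}{t_k^2}\geq\frac{r_k^3}{t_k^2}\geq\frac{c\psi_k}{N_k}.\]
The sets $A_k$ are disjoint, and $|A_k|\geq\gamma N_k$ on $\mathcal{E}_k$. Summing over $y$ and $k$ proves the first inequality.

For the second, apply the Markov property at the earlier of each pair of collision times to obtain
\[E^\G_{0,0,0}(Z_K^2)\leq2E^\G_{0,0,0}(Z_K)\,\sup_{x\in A}E^\G_{x,x,x}(Z_K).\]
Fix $x\in A$, and group the times $n<T_K$ according to the least $k$ for which $n<t_k$. There are at most $t_k$ times in group $k$. If $k\geq2$, each of them satisfies $n\geq t_{k-1}$, so Proposition \ref{upper} gives $P^\G_x(X_n=y)\leq32L/N_{k-1}\leq C/N_k$ for all $y\in A$. Using this for two of the three factors,
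\[E^\G_{x,x,x}(Z_K)=\sum_{n<T_K}\sum_{y\in A}P^\G_x(X_n=y)^3\leq t_1+C\sum_{k=2}^K\frac{t_k}{N_k^2}\leq CM_K.\qedhere\]
\end{proof}

The zero-one law is the analogue for three walks of \cite[Proposition 2.1]{BPS}. We prove it by the excursion argument of Blackwell and Freedman \cite{BF}.

\begin{lemma}\label{zeroone}
If $\G$ is recurrent, then $\limsup_{t\to\infty}H_t/(\log t)^{1/2}$ is $P^\G_{0,0,0}$-almost surely equal to a constant in $[0,\infty]$.
\end{lemma}

\begin{proof}
Let $e^j_i$ be the $i$th excursion of $X^j$ from $0$. The triples $(e^1_i,e^2_i,e^3_i)$, $i\geq1$, are independent and identically distributed, and they determine the three walks. Permuting the first $m$ triples does not change the time at which $X^j$ completes its $m$th excursion, nor the position of $X^j$ at any later time. It therefore changes $H_t$ by an amount that is bounded in $t$, and leaves the limit superior unchanged. The Hewitt--Savage zero-one law gives the result.
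\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $P(\mathcal{E}_k)\to1$ and $M_K\to\infty$, the random variables $M_K^{-1}\sum_{k\leq K}\psi_k\mathbf{1}_{\mathcal{E}_k^c}$ have means tending to zero. By Fatou's lemma, their limit inferior is almost surely zero. Thus, for $P$-almost every $S$, the graph $\G$ is recurrent and
\[\sum_{k=1}^K\psi_k\mathbf{1}_{\mathcal{E}_k}\geq\frac{M_K}{2}\qquad\text{for infinitely many }K.\]
Fix such an $S$. For each of these $K$, Lemma \ref{moments} gives $E^\G_{0,0,0}(Z_K)\geq2c_0M_K$, where $c_0>0$ is deterministic. The Paley--Zygmund inequality and the second bound of the lemma then yield
\[P^\G_{0,0,0}(Z_K\geq c_0M_K)\geq\frac{E^\G_{0,0,0}(Z_K)^2}{4E^\G_{0,0,0}(Z_K^2)}\geq\frac{E^\G_{0,0,0}(Z_K)}{4CM_K}\geq \frac{c_0}{2C}.\]
Hence, with positive $P^\G_{0,0,0}$-probability, $Z_K\geq c_0M_K$ for infinitely many $K$. Since $H_{T_K}\geq Z_K$, it follows from \eqref{mk} that $\limsup_tH_t/(\log t)^{1/2}\geq c$ on this event. By Lemma \ref{zeroone}, the same inequality holds $P^\G_{0,0,0}$-almost surely.
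\end{proof}

\begin{remark}
The proof also covers dimensions $d\geq5$, where the infinite triple collision property was anticipated in \cite[Remark 1.4(b)]{CSW}. There, the cut times of the two-sided walk form a stationary ergodic set of positive density (see \cite[Chapter 3]{Lawb} for the positivity). So $\psi_k\geq c$, and a block fails to be sealed with probability $o(1)$, which is enough for Proposition \ref{res}. After adjusting the constants for the degree bound $2d$, the remaining steps are unchanged. As $M_K\geq cK$, they give Theorem \ref{main} with $\log t$ in place of $(\log t)^{1/2}$.
\end{remark}

\end{document}
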